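\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title[Convex approximation in infinite dimensions]{Global approximation of convex functions in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be an open convex subset of $c_0$, or of a closed subspace of $c_0$. We prove that every continuous convex function on $U$ is a uniform limit of real analytic convex functions. This extends a theorem of Azagra for $\R^n$. In Hilbert space the statement fails even for $C^2$ functions, which answers questions of Azagra and of Azagra and Mudarra. Among Banach spaces not containing $c_0$, global $C^3$ convex approximation characterizes finite dimension. We determine the best order of smoothness for $\ell_p$, $L_p$ and the separable $C(K)$ spaces. Finally, we find a scale of Orlicz spaces, none of them embeddable in $c_0$, along which real analytic convex approximation holds exactly up to a critical exponent.
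\end{abstract}

\maketitle

\section{Introduction and main results}

Convex functions need not be differentiable, and one often wants to replace them by smooth functions that are still convex. We study when this can be done with an error that is uniformly small on the whole domain. All spaces are real, derivatives are Fr\'echet derivatives, and $C^\omega$ means real analytic.

\begin{definition}
{\em Let $k\in\N\cup\{\infty,\omega\}$. A Banach space $X$ has property $(A_k)$ if, for every open convex $U\subseteq X$, every continuous convex $f:U\to\R$ and every $\eps>0$, there is a convex $g\in C^k(U)$ with $f-\eps\leq g\leq f$ on $U$.}
\end{definition}

Azagra \cite{A0,A} proved that $\R^n$ has $(A_\omega)$. Approximation in the fine topologies on subsets of $\R^n$ was characterized in \cite{A,AS}. In infinite dimensions, Azagra and Mudarra \cite{AM} showed that a separable space has $(A_1)$ if and only if its dual is separable. They also showed that $(A_k)$, $k\in\N$, follows once every Lipschitz convex function on $X$ is a uniform limit of $C^k$ convex functions.

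For higher smoothness, Deville, Fonf and H\'ajek \cite{DFH1,DFH2} and H\'ajek and Talponen \cite{HT} approximate norms and bounded convex bodies; see also \cite{BS}. This gives smooth convex approximations on bounded sets. As explained in \cite{A0,AM}, these cannot be glued, because they are not known to stay below $f$ on the whole space. The recent analytic approximation theorems of Wang \cite{W1} cover $c_0$ and Hilbert spaces, but do not address convexity. Whether Hilbert space has $(A_2)$ is asked in \cite{A0,A}, and the two open problems in \cite{AM} ask for $C^\infty$ approximation there. To our knowledge, no infinite-dimensional space was known to have $(A_2)$.

Our main result is the following.

\begin{theorem}\label{c0}
Let $X$ be isomorphic to a closed subspace of $c_0$, and let $U\subseteq X$ be open and convex. Given a continuous convex $f:U\to\R$ and $\eps>0$, there is a real analytic convex $g:U\to\R$ with $f-\eps\leq g\leq f$ on $U$.
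\end{theorem}

The function $f$ need not be bounded on bounded sets. The case $X=\R^n$ is Azagra's theorem, and our proof of it uses neither strong convexity nor Whitney's approximation theorem. The argument applies to a larger class of spaces. If $Z$ has a shrinking basis, we write $P_m$ for the projection onto the first $m$ coordinates, both in $Z$ and in $Z^*$.

\begin{definition}\label{gauge}
{\em A {\em tail gauge} for $Z$ is a weak$^*$ lower semicontinuous function $q:Z^*\to[0,\infty)$, bounded on bounded sets, with the following property for some constant $C>0$. For each $\varphi\in Z^*$ there are infinitely many $L\in\N$ such that
\begin{equation}\label{good}
q(\varphi)\geq q(P_m\varphi)+e^{-L}\quad\text{for every $m$ with }\|\varphi-P_m\varphi\|\geq Ce^{-L}.
\end{equation}}
\end{definition}

\begin{theorem}[Gluing affine minorants]\label{general}
If $Z$ has a shrinking basis and a tail gauge, then every closed subspace of $Z$ has $(A_\omega)$.
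\end{theorem}

In Hilbert space the answer to the questions above is negative.

\begin{theorem}\label{hilbert}
Let $H=L_2[0,1]$ and $f(x)=\int_0^1|x(t)|\,dt$. No twice differentiable convex $g:H\to\R$ satisfies both $g\leq f$ on $H$ and $g\geq f-\frac12$ on the unit ball. Moreover, $\sup_H|f-g|=\infty$ for every twice differentiable convex $g$.
\end{theorem}

There is also a general obstruction, in terms of the Szlenk index $\Sz(X,\eps)$, whose definition is recalled in Section \ref{obstruction}.

\begin{theorem}\label{szlenk}
Let $X$ be separable, and suppose that every Lipschitz convex function on $X$ is a uniform limit of $C^k$ convex functions. If $k=2$, then $\Sz(X,\eps)=O(\eps^{-p})$ as $\eps\to0$ for every $p>2$. If $k=3$, the same holds for every $p>1$.
\end{theorem}

\begin{corollary}\label{noc0}
A Banach space that contains no isomorphic copy of $c_0$ has $(A_3)$ if and only if it is finite-dimensional.
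\end{corollary}

So every infinite-dimensional space in which Theorem \ref{c0} holds must contain $c_0$. The order $3$ in the corollary cannot be lowered.

\begin{theorem}\label{lp}
For $2<p<\infty$ the space $\ell_p$ has $(A_2)$.
\end{theorem}

Together these results settle the problem for the classical separable spaces.

\begin{corollary}\label{classical}
Let $K$ be a compact metrizable space, with derived sets $K^{(n)}$.
\begin{enumerate}
\item $c_0$ has $(A_\omega)$, and so does $C(K)$ if some $K^{(n)}$, $n\in\N$, is empty.
\item $\ell_p$, $2<p<\infty$, has $(A_2)$ but not $(A_3)$.
\item The following have $(A_1)$ but not $(A_2)$: $\ell_p$ for $1<p\leq2$; $L_p[0,1]$ for $1<p<\infty$; and $C(K)$ if $K$ is countable and $K^{(n)}\neq\emptyset$ for all $n\in\N$.
\item $\ell_1$, $L_1[0,1]$ and $C(K)$ for uncountable $K$ do not have $(A_1)$.
\end{enumerate}
\end{corollary}

Part (4) and the positive half of (3) are due to \cite{AM}, and the negative half of (3) is classical for $p<2$.

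Corollary \ref{classical} suggests that $(A_\omega)$ might characterize the subspaces of $c_0$. This is false. For $\beta>0$ let $X_\beta$ be the Orlicz sequence space $h_M$, where $M(t)=\exp(-t^{-1/\beta})$ near $0$.

\begin{theorem}\label{orlicz}
No $X_\beta$ is isomorphic to a subspace of $c_0$. If $\beta\leq1$, then $X_\beta$ has $(A_\omega)$. If $\beta>1$, then $X_\beta$ does not have $(A_2)$.
\end{theorem}

All the $X_\beta$ are isomorphically polyhedral \cite{Le}, and hence have equivalent real analytic norms \cite{DFH2}. So these properties do not imply $(A_2)$. We do not obtain a characterization of $(A_\omega)$ among all Banach spaces: a gap remains between the conditions in Theorems \ref{general} and \ref{szlenk}.

\section{Gluing affine functions}

We say that a countable indexed family $\mathcal F$ of continuous affine functions has a {\em gap} at $x$ if there is $t<\sup_{a\in\mathcal F}a(x)$ such that only finitely many members satisfy $a(x)>t$. The supremum is then attained. The next lemma adapts the implicit function construction of analytic norms in \cite{DFH2}.

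\begin{lemma}[Analytic maxima]\label{maxima}
Let $U$ be an open convex subset of a Banach space $X$. Suppose that $\mathcal F$ has a gap at each point of $U$, and that $F=\sup\mathcal F$ is locally bounded above on $U$. Then for each $\eps>0$ there is a real analytic convex $g:U\to\R$ with $F\leq g\leq F+\eps$.
\end{lemma}

\begin{proof}
Enumerate $\mathcal F$ as $a_1,a_2,\dots$ and put
$$\Phi(x,t)=\sum_n2^{\,n(a_n(x)-t)/\eps}\in(0,\infty].$$
This function is convex, and it is strictly decreasing in $t$ where it is finite.

Fix $x_0\in U$. For some $N$, the function $\sup_{n>N}a_n$ is smaller than $F$ at $x_0$. It is convex and locally bounded above, hence continuous. So there are $t_1<t_2<F(x_0)$ and an open neighborhood $V$ of $x_0$ with $a_n\leq t_1$ on $V$ for all $n>N$. Extend the $a_n$ to the complexification of $X$. On $(V+iX)\times\{\operatorname{Re}t>t_2\}$ the $n$-th term of the series, $n>N$, has modulus at most $2^{-n(t_2-t_1)/\eps}$. Hence $\Phi$ is real analytic on $V\times(t_2,\infty)$, and $\partial_t\Phi<0$ there.

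We have $\Phi(x_0,F(x_0))\geq1$, because the supremum is attained, and $\Phi(x_0,F(x_0)+\eps)\leq\sum2^{-n}\leq1$. So $\Phi(x_0,t)=1$ has a unique solution $t=g(x_0)$, which lies in $[F(x_0),F(x_0)+\eps]$. By uniqueness and the analytic implicit function theorem, $g$ is real analytic. Its epigraph is $\{(x,t)\in U\times\R:\Phi(x,t)\leq1\}$, so it is convex.
\end{proof}

Gaps are usually produced by raising finer and finer finite nets by smaller and smaller amounts; compare \cite{DFH2,HT,BS}. Here the slopes must be taken from a prescribed set, possibly with empty interior, so we cannot truncate their tails. We penalize them with the gauge instead. Condition \eqref{good} is a variant, at selected scales, of the Lipschitz weak$^*$ Kadec--Klee property of \cite{GKL}.

\begin{proposition}\label{nets}
Let $Z$ be as in Theorem \ref{general}. Let $A\subset Z^*\times\R$ be nonempty and weak$^*$ compact, and put $f_A(x)=\max_{(\varphi,b)\in A}(\varphi(x)+b)$. For each $\eps>0$ there is a family $\mathcal F$ with a gap at every point of $Z$ such that $|\sup\mathcal F-f_A|\leq\eps$ on $Z$.
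\end{proposition}

\begin{proof}
Choose $0<\lambda\leq\eps$ such that $\lambda q(\varphi)\leq\eps$ for all $(\varphi,b)\in A$, and set
$$G(x)=\max_{(\varphi,b)\in A}\big(\varphi(x)+b-\lambda q(\varphi)\big).$$
The maximum exists by semicontinuity, and $f_A-\eps\leq G\leq f_A$.

For $m\geq L$, let $A_{L,m}$ consist of those $(\varphi,b)\in A$ for which \eqref{good} holds and $m$ is the least integer $\geq L$ with $\|\varphi-P_m\varphi\|<Ce^{-L}$. The triples $(P_m\varphi,b,q(\varphi))$ lie in a bounded subset of a finite-dimensional space. So there is a finite set $N_{L,m}\subseteq A_{L,m}$ such that each $(\varphi,b)\in A_{L,m}$ admits $(\varphi',b')\in N_{L,m}$ with
\begin{equation}\label{net}
\|P_m(\varphi-\varphi')\|+|b-b'|+\lambda|q(\varphi)-q(\varphi')|\leq e^{-L}/L.
\end{equation}
Let $\mathcal F$ consist of the functions
$$a=\varphi'+b'-\lambda q(\varphi')+\lambda e^{-L},\qquad m\geq L\geq1,\quad(\varphi',b')\in N_{L,m}.$$
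They all satisfy $a\leq f_A+\eps$. The proposition now follows from two claims about an arbitrary $x\in Z$.

\begin{claim}
Some $a\in\mathcal F$ satisfies $a(x)>G(x)$.
\end{claim}
Let $(\varphi,b)$ attain $G(x)$, and let $L$ satisfy \eqref{good} for $\varphi$. As the basis is shrinking, $(\varphi,b)\in A_{L,m}$ for some $m\geq L$. Take $(\varphi',b')$ as in \eqref{net}. Since
$$|(I-P_m)(\varphi-\varphi')(x)|\leq2Ce^{-L}\|x-P_mx\|,$$
the corresponding function $a$ satisfies
$$a(x)-G(x)\geq e^{-L}\Big(\lambda-\frac{\|x\|+1}{L}-2C\|x-P_mx\|\Big).$$
This is positive when $L$ is large enough.

\begin{claim}
If $t>G(x)$, only finitely many $a\in\mathcal F$ satisfy $a(x)>t$.
\end{claim}
Otherwise there are such functions $a_n$, coming from $(\varphi_n,b_n)\in N_{L_n,m_n}$, with the pairs $(L_n,m_n)$ distinct. After passing to a subsequence, $(\varphi_n,b_n)\to(\varphi,b)\in A$ weak$^*$, and either $L_n\to\infty$, or $L_n=L$ is constant and $L<m_n\to\infty$. In both cases
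$$\liminf_n\big(q(\varphi_n)-e^{-L_n}\big)\geq q(\varphi).$$
In the first case this is the semicontinuity of $q$. In the second, the minimality of $m_n$ and \eqref{good} give $q(\varphi_n)-e^{-L}\geq q(P_{m_n-1}\varphi_n)$, and $P_{m_n-1}\varphi_n\to\varphi$ weak$^*$. It follows that $\limsup_na_n(x)\leq\varphi(x)+b-\lambda q(\varphi)\leq G(x)$, a contradiction.
\end{proof}

\medskip
\begin{center}{\bf Proof of Theorems \ref{c0} and \ref{general}.}\end{center}

Let $X$ be a closed subspace of $Z$, let $U\subseteq X$ be open, convex and nonempty, and let $f:U\to\R$ be continuous and convex. The sets
$$A_n=\{(\varphi,b)\in Z^*\times\R:\ \|\varphi\|\leq n,\ |b|\leq n,\ \varphi+b\leq f\text{ on }U\}$$
are weak$^*$ compact, and $f_{A_n}\leq f$ on $U$. At each $x\in U$ the function $f$ has a subgradient, which extends to $Z$. Hence $f_{A_n}(x)=f(x)$ for all large $n$.

We combine these approximations by shifting them vertically, as in \cite{A0,AM}. For each $n$ with $A_n\neq\emptyset$, apply Proposition \ref{nets} with $\eps/n$, and add $2\eps/n$ to the resulting functions. This gives a family $\mathcal F_n$, with a gap everywhere, such that
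$$f_{A_n}+\eps/n\leq\sup\mathcal F_n\leq f_{A_n}+3\eps/n.$$
Let $\mathcal F$ be the union of these families and $F=\sup\mathcal F$. Then $f<F\leq f+3\eps$ on $U$.

Given $x\in U$, choose $f(x)<t<F(x)$. For all but finitely many $n$, every member of $\mathcal F_n$ is at most $t$ at $x$. Each of the remaining families has a gap at $x$. Therefore $\mathcal F$ has a gap at $x$. Lemma \ref{maxima} gives a real analytic convex $g$ with $f\leq g\leq f+4\eps$. Subtracting $4\eps$ proves Theorem \ref{general}.

For $Z=c_0$, the norm $q$ of $\ell_1$ is a tail gauge with $C=1$, because $q(\varphi)=q(P_m\varphi)+\|\varphi-P_m\varphi\|$. Since $(A_\omega)$ is invariant under isomorphisms, Theorem \ref{c0} follows. \hfill$\Box$

\section{$C^2$ convex approximations in $\ell_p$}

We prove Theorem \ref{lp} with two standard operations: infimal convolution, followed by convolution with a product measure. The point is that for $p>2$ second derivatives in tail directions are small. A similar phenomenon underlies Wang's theorem \cite{W2} that continuous convex functions on $\ell_p$, $p>2$, have dense sets of points of second order Fr\'echet differentiability.

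By the reduction of \cite{AM} quoted in the introduction, we may assume that $f:\ell_p\to\R$ is convex and $1$-Lipschitz. Given $r>0$, put $w(y)=\|y\|^p/(pr^{p-1})$ and
$$F(x)=\min_y\big(f(x-y)+w(y)\big).$$
The minimum is attained at a unique point $y(x)$. As $w'(y(x))$ is a subgradient of $f$, we have $\|y(x)\|\leq r$. So $F$ is convex and $1$-Lipschitz, and $f-r\leq F\leq f$.

Write $Q_m=I-P_m$, with $Q_0=I$, and $D(x,h)=F(x+h)-F(x)-w'(y(x))h$. Use $y(x)+h$ as a competitor at $x+h$. Taylor's formula for $|t|^p$ and H\"older's inequality give
\begin{equation}\label{tail}
D(x,h)\leq C_1\big(\|Q_my(x)\|+\|h\|\big)^{p-2}\|h\|^2\quad\text{if }h=Q_mh.
\end{equation}
With $m=0$ and convexity, this shows that $F$ is differentiable, that $F'(x)=w'(y(x))$, and that $D\geq0$. Since also $D(x,h)\leq2\|h\|$, we have $D(x,h)\leq C_2\|h\|^2$ for all $x,h$. Hence
$$0\leq D(x,h+v)\leq D(x,h)+(F'(x+h)-F'(x))v+C_2\|v\|^2.$$
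Minimizing over $v$ yields
\begin{equation}\label{coco}
\|F'(x+h)-F'(x)\|^2\leq4C_2D(x,h).
\end{equation}
In particular $F'$ is Lipschitz. The map $w'$ is a homeomorphism of $\ell_p$ onto its dual, so $y(\cdot)$ is continuous.

Let $\xi_i$ be independent random variables with a common $C^\infty$ density supported in $[-1,1]$. The vector $\xi=(r2^{-i}\xi_i)_{i\geq1}$ takes values in a compact set $T$, and $\|\xi\|\leq r$. Put $g(x)=\mathbb E\,F(x+\xi)$. Then $g$ is convex, $|g-f|\leq2r$, and $g'(x)=\mathbb E\,F'(x+\xi)$. It remains to see that $g'$ is $C^1$.

In the first $m$ variables, $g'$ is the convolution of the Lipschitz map $x\mapsto\mathbb E\,F'(x+Q_m\xi)$ with a smooth compactly supported density. So $g'$ has a partial derivative $J_m(x)$ along $P_m\ell_p$, which is norm continuous in $x$.

Fix $x_0$ and $\theta>0$. Since $y(x_0+T)$ is compact and $y$ is continuous, we can make $\|Q_my\|$ as small as we like on $V+T$ by choosing $m$ and a neighborhood $V$ of $x_0$ suitably. By \eqref{tail} and \eqref{coco} we can thus arrange that $\|g'(x+h)-g'(x)\|\leq\theta\|h\|$ for $x\in V$ and small $h=Q_mh$. Put $B_\theta=J_m(x_0)P_m$. Splitting a general increment as $P_mh+Q_mh$, we obtain
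$$\|g'(x+h)-g'(x)-B_\theta h\|\leq2\theta\|h\|$$
for all $x$ near $x_0$ and all small $h$. Consequently $\|B_\theta-B_{\theta'}\|\leq2\theta+2\theta'$, and $\lim_{\theta\to0}B_\theta$ is the derivative of $g'$ at $x_0$. So $g''$ exists everywhere. The same inequality gives $\|g''(x)-B_\theta\|\leq2\theta$ near $x_0$, so $g''$ is continuous. \hfill$\Box$

\section{A counterexample in Hilbert space}

Our negative results rest on the following observation.

\begin{lemma}\label{dom}
If $f$ is sublinear, $g$ is convex and $g-f$ is bounded above on $X$, then $g(x+h)\leq g(x)+f(h)$ for all $x,h\in X$.
\end{lemma}

\begin{proof}
Let $g\leq f+c$. For $t\geq1$,
$$g(x+h)-g(x)\leq\frac{g(x+th)-g(x)}{t}\leq f(h)+\frac{f(x)+c-g(x)}{t}.$$
Now let $t\to\infty$.
\end{proof}

\medskip
\begin{center}{\bf Proof of Theorem \ref{hilbert}.}\end{center}

Suppose that such a $g$ exists, and let $B=\{x\in H:|x|\leq1\text{ a.e.}\}$, a closed convex subset of the unit ball. By Stegall's variational principle \cite{St}, a lower semicontinuous function that is bounded below on a closed bounded convex subset of $H$ attains its minimum after an arbitrarily small linear perturbation. So for some $a\in H$ with $\|a\|\leq1/8$, the function
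$$\Phi(x)=g(x)-\tfrac14\|x\|^2+\langle a,x\rangle$$
attains its minimum over $B$ at a point $x_0$. We have $\Phi(x_0)\leq\Phi(0)\leq0$. If $|x_0|=1$ a.e., then $\Phi(x_0)\geq\frac12-\frac14-\frac18>0$. Hence there are $\eta>0$ and a set $S$ of positive measure on which $|x_0|\leq1-\eta$.

For $E\subseteq S$ of measure $|E|>0$, let $u_E=|E|^{-1/2}\mathbf 1_E$. This is a unit vector, and $x_0+su_E\in B$ for small $|s|$. By minimality, $g''(x_0)(u_E,u_E)\geq1/2$. By Taylor's formula there is $t>0$, {\em independent of $E$}, such that
$$g(x_0+tu_E)+g(x_0-tu_E)-2g(x_0)\geq t^2g''(x_0)(u_E,u_E)-\frac{t^2}{4}\geq\frac{t^2}{4}.$$
By Lemma \ref{dom}, the left side is at most $2f(tu_E)=2t|E|^{1/2}$. Letting $|E|\to0$ gives a contradiction.

Finally, if $|f-g|\leq c$ on $H$, then $x\mapsto(g(\lambda x)-c)/\lambda$ lies between $f-2c/\lambda$ and $f$. For large $\lambda$ this contradicts the first part. \hfill$\Box$

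\medskip
A Lipschitz convex function on a subspace extends to a Lipschitz convex function on the whole space, by infimal convolution with a multiple of the norm. So Lipschitz counterexamples pass to superspaces. In particular, no space containing a copy of $\ell_2$ has $(A_2)$.

\section{A general obstruction}\label{obstruction}

Fix a bijection $\pi:\N\to\N^2$ and a surjection $\sigma:\N\to\{-1,1\}$. For a finite sequence $a=(a_1,\dots,a_r)$ in $\N$, let $\pi a\in\N^{2r}$ be the concatenation of $\pi(a_1),\dots,\pi(a_r)$. Thus $\pi^jn\in\N^{2^j}$ for $n\in\N$ and $j\geq0$. We write $a\preceq b$ if $a$ is an initial segment of $b$; this implies $\pi a\preceq\pi b$. Let $T_j$ be the set of sequences of length between $1$ and $2^j$.

\begin{definition}
{\em A {\em splitting system} in $X$ consists of a bounded sequence $(\varphi_n)$ in $X^*$ and vectors $v_{j,a},z_{j,r}\in X$, where $j\geq0$, $a\in T_j$ and $1\leq r\leq2^j$, such that:
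\begin{enumerate}
\item $\varphi_n(v_{j,a})$ equals $2^{-j}$ if $a\preceq\pi^jn$, and $0$ otherwise;
\item $\varphi_n(z_{j,r})=2^{-j}\sigma((\pi^jn)_r)$;
\item $\sum_ju_j$ converges whenever $u_j\in\{0\}\cup\{v_{j,a}:a\in T_j\}$ for all $j$.
\end{enumerate}
We put $\alpha_j=\sup_a\|v_{j,a}\|$ and $\gamma_j=\max_r\|z_{j,r}\|$.}
\end{definition}

\begin{proposition}\label{split}
Given a splitting system, let $f=\sup_n\varphi_n$, and let $g:X\to\R$ be convex with $\sup|f-g|<\infty$.
\begin{enumerate}
\item If $2^j\alpha_j^2\to0$ or $2^j\gamma_j^2\to0$, then $g$ is not $C^2$.
\item If $2^j\gamma_j^3\to0$, then $g$ is not $C^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $f$ is sublinear and Lipschitz. Replacing $g$ by $g(\lambda\,\cdot)/\lambda$, we may assume that $|f-g|\leq1/8$.

\begin{claim}
There are a convergent sequence $x_j\to x_\infty$ and sequences $h_j$ of length $r_j-1$, with $1\leq r_j\leq2^j$, such that
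\begin{equation}\label{gain}
g(x_j+v_{j,(h_j,i)})\geq g(x_j)+\tfrac34\,2^{-j}\quad\text{for all }i\in\N.
\end{equation}
\end{claim}
Start with $x_0=0$ and $h_0$ empty; here \eqref{gain} holds because $f(v_{0,(i)})=1$. Assume \eqref{gain} for some $j$. Given $i',i''\in\N$, let $i=\pi^{-1}(i',i'')$ and
$$v=v_{j,(h_j,i)},\qquad v'=v_{j+1,(\pi h_j,i')},\qquad v''=v_{j+1,(\pi h_j,i',i'')}.$$
If $\varphi_n(v)\neq0$, then $\varphi_n(v')=\varphi_n(v'')=2^{-j-1}$. Otherwise $\varphi_n(v)=0\leq\varphi_n(v'+v'')$. So $f(v-v'-v'')\leq0$, and Lemma \ref{dom} gives
$$g(x_j+v'+v'')\geq g(x_j+v)\geq g(x_j)+\tfrac34\,2^{-j}.$$
If $g(x_j+v')\geq g(x_j)+\frac34 2^{-j-1}$ for every $i'$, take $x_{j+1}=x_j$ and $h_{j+1}=\pi h_j$. If this fails for some $i'$, take $x_{j+1}=x_j+v'$ and $h_{j+1}=(\pi h_j,i')$. Then the last display gives \eqref{gain} for $j+1$. The sequence $(x_j)$ converges by condition (3), and the claim is proved.

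Suppose that $g$ is $C^2$, so that $\|g''\|\leq C$ on a ball centered at $x_\infty$. We have $g'(x_j)\leq f$ by Lemma \ref{dom}, and $f(\sum_{i=1}^4v_{j,(h_j,i)})\leq2^{-j}$. So $g'(x_j)v_{j,(h_j,i)}\leq2^{-j}/4$ for some $i$. If $\alpha_j\to0$, then \eqref{gain} and Taylor's formula give $2^{-j}\leq C\alpha_j^2$ for large $j$. This excludes $2^j\alpha_j^2\to0$.

Now let $z=z_{j,r_j}$ and $\chi(t)=2^j(g(x_j+tz)-g(x_j))$. By Lemma \ref{dom}, $\chi$ is $1$-Lipschitz. Given $s=\pm1$, choose $i$ with $\sigma(i)=s$, and let $v=v_{j,(h_j,i)}$. If $\varphi_n(v)\neq0$, then $\varphi_n(sz)=2^{-j}$. It follows that $f(v-sz/2)\leq2^{-j}/2$. By Lemma \ref{dom} and \eqref{gain}, $\chi(s/2)\geq\frac34-\frac12=\frac14$.

Since $\chi(0)=0$, there is $t_1\in[-\frac12,\frac12]$ with $\chi''(t_1)\geq2$. Since $|\chi'|\leq1$, there is $t_2\in[0,2]$ with $\chi''(t_2)\leq1$. If $\gamma_j\to0$, the first fact gives $2\leq C2^j\gamma_j^2$ for large $j$, which completes (1). If moreover $g$ is $C^3$, with $\|g'''\|\leq C$ near $x_\infty$, then $1\leq\chi''(t_1)-\chi''(t_2)\leq3C2^j\gamma_j^3$ for large $j$. This proves (2).
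\end{proof}

For a weak$^*$ compact set $A\subset X^*$, let $s_\eps A$ be the set of points of $A$ all of whose relative weak$^*$ neighborhoods have diameter greater than $\eps$. Iterating, with intersections at limit ordinals, $\Sz(X,\eps)$ is the least ordinal $\nu$ with $s_\eps^\nu B_{X^*}=\emptyset$, or $\infty$ if there is none. It satisfies $\Sz(X,\eps\eps')\leq\Sz(X,\eps)\Sz(X,\eps')$; see \cite{La}.

\medskip
\begin{center}{\bf Proof of Theorem \ref{szlenk}.}\end{center}

Let $p>1$, and suppose that $\Sz(X,\eps)$ is not $O(\eps^{-p})$. Then $X$ is infinite-dimensional. By submultiplicativity, $\Sz(X,\eps)>\eps^{-p}$ for every $\eps\in(0,1)$. Put $\eps_j=2^{-(j+1)/p}$ and choose $y_{j,\emptyset}\in s_{\eps_j}^{2^j}B_{X^*}$.

We construct a biorthogonal system made of pairs $(u_{j,a},\eta_{j,a})$, $a\in T_j$, and blocks of pairs $(w_{j,r},\zeta_{j,r})_{r\leq2^j}$, one block for each $j$. Let $a^-$ denote $a$ without its last entry, and $|a|$ the length of $a$. Arrange the pairs and blocks in one sequence in which $(j,a^-)$ precedes $(j,a)$ whenever $|a|>1$. At a given step, let $V\subset X$ and $W\subset X^*$ be the spans of the vectors and functionals chosen earlier. The new functionals will annihilate $V$, and the new vectors will be annihilated by $W$.

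{\em The step $(j,a)$.} Inductively we have $y_{j,a^-}\in s_{\eps_j}^{2^j-|a|+1}B_{X^*}$. As $X$ is separable, there is a weak$^*$ null sequence $(d_i)$ with $\|d_i\|>\eps_j/2$ and $y_{j,a^-}+d_i\in s_{\eps_j}^{2^j-|a|}B_{X^*}$. We have $\dist(d_i,V^\perp)=\|d_i|_V\|\to0$. For each $\varphi\in W$,
$$\liminf_i\|d_i-\varphi\|\geq\max\{\|\varphi\|,\eps_j/2-\|\varphi\|\}\geq\eps_j/4,$$
so $\liminf_i\dist(d_i,W)\geq\eps_j/4$ by local compactness of $W$. Hence for some $i$ there is $\eta_{j,a}\in V^\perp$ with $\|\eta_{j,a}-d_i\|\leq2^{-j}$ and $\dist(\eta_{j,a},W)>\eps_j/5$. Put $y_{j,a}=y_{j,a^-}+d_i$. Choose $u_{j,a}$ annihilated by $W$, with $\eta_{j,a}(u_{j,a})=1$ and $\|u_{j,a}\|\leq5/\eps_j$.

{\em The block $j$.} Take a finite-dimensional $V'\supseteq V$ such that $\|\varphi\|\leq2\|\varphi|_{V'}\|$ for all $\varphi\in W$. Then $\|\zeta\|\leq3\|\zeta+\varphi\|$ for $\zeta\in(V')^\perp$ and $\varphi\in W$. By Dvoretzky's theorem there are $\zeta_{j,r}\in(V')^\perp$ with
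$$\|b\|_2\leq\Big\|\sum_rb_r\zeta_{j,r}\Big\|\leq2\|b\|_2\qquad(b\in\R^{2^j}).$$
Each $\zeta_{j,r}$ is at distance at least $1/3$ from the span of $W$ and the other $\zeta_{j,r'}$. So there are biorthogonal vectors $w_{j,r}$, annihilated by $W$, with $\|w_{j,r}\|\leq4$.

Now define
$$\varphi_n=\sum_{j\geq0}\frac1{(j+1)^2}\Big(\sum_{\emptyset\neq a\preceq\pi^jn}\eta_{j,a}+2^{-j/2}\sum_{r=1}^{2^j}\sigma((\pi^jn)_r)\,\zeta_{j,r}\Big),$$
$$v_{j,a}=(j+1)^22^{-j}u_{j,a},\qquad z_{j,r}=(j+1)^22^{-j/2}w_{j,r}.$$
The sum over $a$ is within $1$ of $y_{j,\pi^jn}-y_{j,\emptyset}$. So the expression in parentheses has norm at most $5$, and $(\varphi_n)$ is bounded. Conditions (1) and (2) follow from biorthogonality. Moreover
$$\alpha_j\leq10(j+1)^22^{-j(1-1/p)},\qquad\gamma_j\leq4(j+1)^22^{-j/2}.$$
Thus $\sum\alpha_j<\infty$, and we have a splitting system. It satisfies $2^j\gamma_j^3\to0$, and also $2^j\alpha_j^2\to0$ if $p>2$. Proposition \ref{split} completes the proof. \hfill$\Box$

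\section{The classical spaces}

\begin{proof}[Proof of Corollary \ref{noc0}]
Finite-dimensional spaces have $(A_\omega)$. Suppose that an infinite-dimensional space without copies of $c_0$ has $(A_3)$, and let $Y$ be a separable infinite-dimensional closed subspace. Lipschitz convex functions on $Y$ are uniform limits of $C^3$ convex functions. Approximating the norm, we obtain a $C^2$ bump function on $Y$. A space that has a $C^2$ bump and contains no copy of $c_0$ is superreflexive, by a theorem of Fabian, Whitfield and Zizler \cite{FWZ}; see \cite[Section V.3]{DGZ}. So $Y^*$ is superreflexive too.

Let $(\eta_i)$ be a normalized basic sequence in $Y^*$; it is weakly null. By James's theorem \cite{J} on basic sequences in superreflexive spaces, there are $\tau>1$ and $C$ such that $\|\sum_{i\in I}\eta_i\|\leq C|I|^{1/\tau}$ for all finite $I$. Put $\delta=(Cn^{1/\tau})^{-1}$. By downward induction on $|I|\leq n$, the point $\delta\sum_{i\in I}\eta_i$ lies in $s_{\delta/2}^{n-|I|}B_{Y^*}$. Hence $\Sz(Y,\delta/2)>n$ for every $n$. This contradicts Theorem \ref{szlenk} for $1<p<\tau$.
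\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
If some $K^{(n)}$ is empty, then $C(K)$ is finite-dimensional or isomorphic to $c_0$ \cite{BP}. So (1) follows from Theorem \ref{c0}. Part (2) follows from Theorem \ref{lp} and Corollary \ref{noc0}. The spaces in (3) have separable duals and those in (4) do not, which settles $(A_1)$ by \cite{AM}.

It remains to exclude $(A_2)$ in (3). For $p<2$, the space $\ell_p$ has no $C^2$ bump \cite{BF}. The spaces $\ell_2$ and $L_p[0,1]$ contain $\ell_2$, so Theorem \ref{hilbert} applies. Finally, the Dirac measures at points of $K^{(n)}$ belong to $s_1^nB_{C(K)^*}$. If no $K^{(n)}$ is empty, then $\Sz(C(K),1)$ is infinite, and Theorem \ref{szlenk} applies.
\end{proof}

\section{A threshold among Orlicz spaces}

We prove Theorem \ref{orlicz}, using the basic facts about Orlicz sequence spaces in \cite[Chapter 4]{LT}. The space $X_\beta$ consists of the sequences $x$ with $\sum_i\exp(-(\tau/|x_i|)^{1/\beta})<\infty$ for every $\tau>0$. Let $\psi$ be the even function given by
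$$\psi(0)=0,\qquad\psi(s)=s\big(1+\log\tfrac1s\big)^{-\beta}\ \ (0<s\leq1),\qquad\psi(s)=1\ \ (s\geq1).$$
It is convex on $[0,1]$ and satisfies the $\Delta_2$ condition at zero. For small $t>0$,
$$\tfrac t2\exp\big(-(t/2)^{-1/\beta}\big)\leq\sup_{0<s\leq1}(st-\psi(s))\leq et\exp\big(-t^{-1/\beta}\big).$$
So $\psi$ is equivalent at zero to the complementary function of $M$. Consequently the unit vector basis of $X_\beta$ is shrinking, and $X_\beta^*$ is, up to an equivalent norm, the space of sequences with $\rho(\varphi):=\sum_i\psi(\varphi_i)<\infty$. The function $\rho$ is bounded on bounded sets. There is also $C$ such that $\|\varphi\|\geq C$ implies $\rho(\varphi)\geq1$.

The basis of $X_\beta$ is symmetric, weakly null, and not equivalent to that of $c_0$. Every seminormalized weakly null sequence in $c_0$ has a subsequence equivalent to the basis of $c_0$. Hence $X_\beta$ does not embed in $c_0$.

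\medskip
\begin{center}{\bf The case $\beta\leq1$.}\end{center}

By Theorem \ref{general} it suffices to construct a tail gauge. For $L\geq2$ put
$$\psi_L(s)=e^{-L}\psi(e^Ls),\qquad\theta_L=\max\{\psi_L-2\psi,0\},\qquad\Theta_L(\varphi)=\sum_i\theta_L(\varphi_i).$$

\begin{claim}
There is $C_1$ such that $\sum_{L\geq2}\theta_L(s)/(L\log L)\leq C_1\psi(s)$ for all $s$.
\end{claim}
This is clear for $s=0$, and also for $|s|\geq e^{-4}$ since $\psi_L\leq e^{-L}$. Let $|s|=e^{-l}$ with $l>4$. Then $\psi_L(s)=|s|(1+l-L)^{-\beta}$ for $L\leq l$, and $\psi_L(s)=|s|e^{l-L}$ for $L>l$. If $L\leq l/2$, then $\psi_L(s)\leq2^\beta\psi(s)$, so $\theta_L(s)=0$. The sum is therefore at most
$$\frac{|s|}{(l/2)\log(l/2)}\Big(2+\sum_{1\leq n\leq l}n^{-\beta}\Big).$$
As $\beta\leq1$, we have $\sum_{1\leq n\leq l}n^{-\beta}\leq l^{1-\beta}(1+\log l)$. Since $\psi(s)=|s|(1+l)^{-\beta}$, the claim follows.

Choose disjoint finite sets $I_\nu\subset\{2,3,\dots\}$, $\nu\geq1$, with $\sum_{L\in I_\nu}1/(L\log L)\geq2^\nu$. By the claim, $\min_{L\in I_\nu}\Theta_L\leq2^{-\nu}C_1\rho$. Hence
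$$q=2\rho+\sum_{\nu\geq1}\min_{L\in I_\nu}\Theta_L$$
is bounded on bounded sets. It is weak$^*$ lower semicontinuous, because sums of nonnegative functions and finite minima preserve this property.

Given $\varphi$ and $\nu$, let $L\in I_\nu$ minimize $\Theta_L(\varphi)$. Suppose that $\eta=\varphi-P_m\varphi$ has norm at least $Ce^{-L}$. No term of $q$ increases when $\varphi$ is replaced by $P_m\varphi$, and the $\nu$-th minimum decreases by at least $\Theta_L(\eta)$. Therefore
$$q(\varphi)-q(P_m\varphi)\geq2\rho(\eta)+\Theta_L(\eta)\geq\sum_i\psi_L(\eta_i)=e^{-L}\rho(e^L\eta)\geq e^{-L}.$$
So \eqref{good} holds for some $L$ in each $I_\nu$, and $q$ is a tail gauge.

\medskip
\begin{center}{\bf The case $\beta>1$.}\end{center}

The space $X_\beta$ is isomorphic to its square. It contains $c_0$, because $M$ fails the $\Delta_2$ condition, and $c_0$ contains $Y=(\sum_{j\geq0}\ell_1^{2^j})_{c_0}$. So it suffices to find a counterexample on $X_\beta\oplus Y$.

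Index the unit vectors of $X_\beta$ as $u_{j,a}$ ($j\geq0$, $a\in T_j$) and those of $Y$ as $w_{j,r}$. Denote their coordinate functionals by asterisks. Fix $0<\kappa<\beta-1$, and put
$$v_{j,a}=(j+1)^{-\kappa}u_{j,a},\qquad z_{j,r}=(j+1)^22^{-j}w_{j,r},$$
$$\varphi_n=\sum_{j\geq0}\frac{(j+1)^\kappa}{2^j}\sum_{\emptyset\neq a\preceq\pi^jn}u_{j,a}^*\ +\ \sum_{j\geq0}\frac1{(j+1)^2}\sum_{r=1}^{2^j}\sigma((\pi^jn)_r)\,w_{j,r}^*.$$
The second part of $\varphi_n$ has norm $\sum_j(j+1)^{-2}$ in $Y^*$. As $n$ varies, the first parts are rearrangements of one sequence. That sequence lies in $X_\beta^*$, since
$$\sum_j2^j\psi\big((j+1)^\kappa2^{-j}\big)\leq C_2\sum_j(j+1)^{\kappa-\beta}<\infty.$$
So $(\varphi_n)$ is bounded. Conditions (1) and (2) of a splitting system are immediate. Condition (3) holds because $((j+1)^{-\kappa})_j\in X_\beta$ and the basis is symmetric. Finally $2^j\gamma_j^2=(j+1)^42^{-j}\to0$. By Proposition \ref{split}, the Lipschitz convex function $\sup_n\varphi_n$ is at infinite uniform distance from every $C^2$ convex function. \hfill$\Box$

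\end{document}
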